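\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\s}{\sigma}
\newcommand{\del}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tG}{\widetilde G}
\newcommand{\A}{\operatorname{A}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title{Minimal roses and free groups with boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jensen and Wahl showed that the group $\A_{n,k}$ of automorphisms of a free
group with $k$ boundaries acts properly and cocompactly on a contractible
complex $L_{n,k}$. We give a short proof, based on convexity, that $L_{n,k}$ is
contractible. It uses no Whitehead moves and does not assume the
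contractibility of the spine of Auter space, which it recovers as the case
$k=0$.
\end{abstract}

\maketitle

\section{Introduction}

Wahl \cite{w} defined the groups $\A_{n,k}$ as counterparts, for free groups, of
the mapping class groups of surfaces with boundary. An element of $\A_{n,k}$ is
a class of homotopy equivalences of a graph of rank $n+k$ which keep a basepoint
and $k$ circles fixed. For $k=0$ one gets $\Aut(F_n)$. In general one gets a
central extension by $\Z^k$ of the group of automorphisms of $F_{n+k}$
preserving the conjugacy classes of $k$ of the generators.

Jensen and Wahl \cite{jw} associated to $\A_{n,k}$ a complex of marked graphs
$L_{n,k}$, and their main theorem is that it is contractible. They embed
$L_{n,k}$ in the fixed set of a group $(\Z/3)^k$ in Auter space of rank $n+3k$,
and appeal to the equivariant version \cite{j,kv} of the argument of Culler and
Vogtmann \cite{cv}. They also outline a second route, which avoids the finite
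group but still depends on that argument, as do the related results of
\cite{bcv,c}. In its streamlined form \cite{v}, the argument well orders the
roses, proves connectivity separately, and contracts the reductive link of each
rose by an analysis of Whitehead moves. Spaces of this kind can also be
contracted by surgery on spheres in normal form \cite{h1}, or by Skora's
continuous folding of trees \cite{cl,gl}.

Here we prove the theorem, for all $n$ and $k$, without constructing a
deformation or examining a link (Theorem~\ref{main}). In place of one norm on
roses we use a convex family of norms, indexed by \emph{weights}. The roses of
least norm for a given weight always have a common blow-up. Conversely, roses
with a common blow-up all have least norm for some weight. So the stars of the
roses $R$, which cover $L_{n,k}$, meet in the same pattern as the convex sets
\[
\{\,w \mid R \text{ has least norm for } w\,\},
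\]
which cover the convex set of weights. The nerve theorem then gives the result.

Several ingredients are borrowed. Norms on roses and the cover by stars come
from \cite{cv}. Lemma~\ref{tree} is the classical construction of a tree from
nested sets, due to Buneman and Dunwoody \cite{bu,dd}. Thin cuts and their
uncrossing (Lemma~\ref{thin}) are adapted from Dicks and Dunwoody \cite{dd,d};
we measure thinness in cohomology, and give every pair of points positive weight
so that there are no ties to break. The compactness argument in
Lemma~\ref{exist} follows a device of Brezis and Lieb \cite{bl}. For finite
trees, the weights~\eqref{pauplin} are those of Pauplin's formula in
phylogenetics \cite{p}, as extended and interpreted through cyclic orders by
Semple and Steel \cite{ss}. What appears to be new is the comparison of the two
covers above.

Besides elementary topology, the proof quotes two facts. The \emph{Hopf
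property} says that a surjective endomorphism of a finitely generated free group
is injective \cite[Prop.~I.3.5]{ls}. The \emph{nerve theorem} says that if a
simplicial complex is covered by subcomplexes whose nonempty finite
intersections are all contractible, then it is homotopy equivalent to the nerve
of the cover \cite[Thm.~10.6]{bj}.

Section~\ref{graphs} recalls $L_{n,k}$ and states the theorem.
Section~\ref{cuts} describes marked graphs by their cuts. In
Section~\ref{norms} we study roses of least norm, without reference to the
boundary circles. These are brought back in Section~\ref{contract}, which
completes the proof.

\section{Marked $(n,k)$-graphs}\label{graphs}

Put $r=n+k$. We assume $r\ge1$, the case $r=0$ being trivial. Let $G=G_{n,k}$ be
the graph with vertices $*,\circ_1,\dots,\circ_k$ which has $n$ loops at $*$
and, for each $j$, an edge from $*$ to $\circ_j$ and a loop $C_j$ at $\circ_j$.
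Then $\A_{n,k}$ is the group of homotopy equivalences of $G$ fixing $*$ and the
$C_j$ pointwise, up to homotopy through such maps.

A \emph{marked graph} is a finite connected graph $\Ga$ without separating
edges, together with a homotopy equivalence $\phi\colon G\to\Ga$ taking vertices
to vertices, such that each vertex of valence 2 in $\Ga$ is the image of a
vertex of $G$. We identify marked graphs which differ by a graph isomorphism and
a homotopy relative to the vertices of $G$. We may thus assume that $\phi$ sends
each edge to a reduced, possibly constant, edge path. Write $\Ga'\le\Ga$ if
$\Ga'$ is obtained from $\Ga$ by collapsing a forest. A \emph{rose} is a marked
graph with one vertex.

\begin{defn}\label{nk}
A \emph{marked $(n,k)$-graph} is a marked graph in which the loops
$\phi(C_1),\dots,\phi(C_k)$ are embedded circles, no two of them share an edge,
and their union has first Betti number $k$. The poset of marked $(n,k)$-graphs
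and its realization are both denoted $L_{n,k}$.
\end{defn}

This is the poset of \cite[Section~3]{jw}, although the wording there differs in
three places. First, the circles are required there to meet pairwise in at most
a point and to have a forest as dual graph (the graph joining each circle to the
intersection points on it). This is equivalent to our condition, since the Betti
number of a union of $k$ edge-disjoint circles is $k$ plus that of the dual
graph. Second, homotopies are taken relative to the $C_j$. This makes no
difference, as an isomorphism can be reparametrized on each circle and a
homotopy can be chosen edge by edge. Third, one may not collapse an edge outside
the circles which joins two points of one component of their union. Such a step
never occurs in a forest collapse between marked $(n,k)$-graphs: it would raise
the Betti number of the union above $k$, and later steps could not lower it.

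\begin{thm}[Jensen--Wahl]\label{main}
For all $n$ and $k$, the complex $L_{n,k}$ is contractible.
\end{thm}

The proof occupies Sections \ref{cuts}--\ref{contract}. We first recall from
\cite{jw} how the theorem is used. The group $\A_{n,k}$ acts on $L_{n,k}$ by
changing the marking. A marked graph with $v$ vertices has $v+r-1$ edges and at
most $k+1$ vertices of valence 2, so $2(v+r-1)\ge 3v-k-1$. Hence only finitely
many graphs occur, and $\dim L_{n,k}\le 2n+3k-2$. Two markings of an
$(n,k)$-graph which agree on $*$ and the $C_j$ differ by an element of
$\A_{n,k}$ \cite[Prop.~0.19]{h2}, and an element fixing a marked graph is
determined by an automorphism of that graph. So the action has finite quotient
and finite stabilizers. As $\A_{n,k}$ is virtually torsion free,
Theorem~\ref{main} bounds its virtual cohomological dimension by $\dim L_{n,k}$.

\section{Cuts}\label{cuts}

The free group $F=\pi_1(G)$ acts on the universal cover $\tG$. Let $X$ be the
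vertex set of $\tG$. For $A\subset X$, put $\bar A=X-A$ and let $\del A$ be the
set of edges of $\tG$ joining $A$ to $\bar A$. We call $A$ a \emph{cut} if
$\del A$ is finite. Cuts are closed under translation by $F$, complement,
intersection and symmetric difference, which we write $A+B$.

The \emph{corners} of $A$ and $B$ are the four sets $A\cap B$, $A\cap\bar B$,
$\bar A\cap B$ and $\bar A\cap\bar B$. A family of sets is \emph{nested} if any
two of its members have an empty corner. A \emph{cut system} is a nested family
of nonempty cuts which is closed under complement and is a finite union of
$F$-orbits.

Given a map from $X$ to the vertices of a tree, each oriented edge $e$ defines
the set $A_e\subset X$ of points sent to the side of $e$ towards which it
points. These sets are nested. There is a well-known converse.

\begin{lem}\label{tree}
For each cut system $\E$ there is a tree $T_\E$, with a map from $X$ to its
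vertices, such that $e\mapsto A_e$ is a bijection from the oriented edges to
$\E$. It is unique up to a unique isomorphism respecting the maps from $X$.
\end{lem}

\begin{proof}
For $x\in X$, let $v_x=\{A\in\E\mid x\in A\}$. Any two families $v_x,v_y$ differ
in finitely many members, because only finitely many translates of a given
$\del A$ meet the path from $x$ to $y$. Take as vertices the subfamilies of $\E$
which differ finitely from the $v_x$, contain exactly one set from each pair
$\{A,\bar A\}$, and have no two disjoint members. Join two vertices if they
differ in a single pair, and map $x$ to $v_x$.

This graph is connected: if $u\ne v$ are vertices, replacing a minimal member of
$u-v$ by its complement gives a neighbor of $u$ which differs less from $v$. So
each pair $\{A,\bar A\}$ is switched along some edge. That edge is unique, since
its ends must contain, from every other pair, the only member meeting both $A$
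and $\bar A$. Hence the graph is a tree with the required property. In any other
such tree, the isomorphism to $T_\E$ sends a vertex to the family of all $A_e$
with $e$ pointing towards it. It is unique because it is prescribed on oriented
edges.
\end{proof}

By uniqueness, $F$ acts on $T_\E$, and for a cut system $\E'\subset\E$ the tree
$T_{\E'}$ is obtained from $T_\E$ by equivariantly collapsing the edges not in
$\E'$. No $g\ne1$ fixes or reverses an edge $e$, as it would preserve the finite
nonempty set $\del A_e$. Extend $X\to T_\E$ equivariantly over $\tG$, sending
edges to reduced paths, and let $\phi\colon G\to T_\E/F$ be the induced map. The
edges of $\tG$ whose image crosses $e$ are those of $\del A_e$. So, for each
edge $d$ of $G$,
\begin{equation}\label{count}
\#\{\text{lifts of $d$ in $\del A_e$}\}
=\#\{\text{times $\phi(d)$ crosses the image of $e$ in $T_\E/F$}\}.
\end{equation}

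For a marked graph $\Ga$ with universal cover $T$, a lift of the marking gives a
map $X\to T$. Let $\E(\Ga)$ be the resulting family of sets $A_e$.

\begin{lem}\label{dict}
The family $\E(\Ga)$ is a cut system with tree $T$, and $\Ga'\le\Ga$ if and only
if $\E(\Ga')\subset\E(\Ga)$. Conversely, if $F$ acts freely on the tree of a cut
system $\E$ and $T_\E/F$ has no separating edge, then $(T_\E/F,\phi)$ is a
marked graph with cut system $\E$.
\end{lem}

\begin{proof}
Each $A_e$ is a cut, since $G$ is finite and $F$ acts freely on $T$. As $T$ has
no leaves, each side of $e$ contains arbitrarily large balls, so
$A_e\neq\emptyset$. Removing two edges from $T$ leaves three pieces. The middle
one contains a vertex of valence 2 or a whole side of a third edge, so all three
meet the image of $X$. Thus the $A_e$ are distinct and $T=T_{\E(\Ga)}$.

The statement about the order follows from the description of $T_{\E'}$ above;
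the collapsed edges project to a forest because the action remains free. In the
converse, $\phi$ is a homotopy equivalence by freeness. A vertex of valence 2 in
$T_\E$ lies in the image of $X$, since otherwise two edges would define the same
cut.
\end{proof}

Let $H=H^1(G;\Z/2)$, a vector space of dimension $r$. For a cut $A$, let
$[A]\in H$ be the class of the cochain which counts the lifts of each edge in
$\del A$. Then
\[
[A+B]=[A]+[B]\qquad\text{and}\qquad [\bar A]=[gA]=[A]\quad(g\in F).
\]
We call cuts $A_1,\dots,A_r$ a \emph{basis} if their classes form a basis of
$H$. A rose has $r$ \emph{petal cuts} $A_e$, one for each petal, defined up to
translation and complement. By \eqref{count}, their classes are the pullbacks
under $\phi$ of the classes dual to the petals. So they are a basis.

\begin{lem}\label{rose}
If the translates of a basis $A_1,\dots,A_r$ form a nested family, then the
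$A_i$ are the petal cuts of a rose.
\end{lem}

\begin{proof}
The translates and their complements form a cut system $\E$, and $R=T_\E/F$ has
$r$ edges. By \eqref{count}, $\phi^*\colon H^1(R;\Z/2)\to H$ is onto, so $R$ has
rank $r$ and a single vertex. The map $\phi_*\colon F\to\pi_1(R)$ is onto
because edge paths in $R$ lift to $T_\E$, and it kills the vertex stabilizers.
It is injective by the Hopf property. So the action is free and
Lemma~\ref{dict} applies.
\end{proof}

\section{Roses of least norm}\label{norms}

A \emph{weight} is a symmetric, $F$-invariant function $w(x,y)>0$ on the pairs
of distinct points of $X$ such that every cut $A$ has finite \emph{capacity}
\[
c(A)=w(A,\bar A),\qquad\text{where}\quad w(P,Q)=\sum_{x\in P,\ y\in Q}w(x,y).
\]
The weights form a convex set. The \emph{norm} of a rose $R$ with petal cuts
$A_1,\dots,A_r$ is
\[
\|R\|_w=c(A_1)+\dots+c(A_r),
\]
a linear function of $w$. Since $\tG$ has finitely many orbits of edges, for
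each $w$ there is an $\epsilon>0$ with $c(A)\ge\epsilon|\del A|$ for all $A$. By
\eqref{count}, $\|R\|_w$ is at least $\epsilon$ times the total length of the
paths $\phi(d)$, and these paths determine $R$. Hence
\begin{equation}\label{proper}
\text{for each weight, only finitely many roses have norm below a given bound.}
\end{equation}

\begin{thm}\label{least}
\begin{enumerate}
\item[(a)] For every weight, the union of the families $\E(R)$, over all roses
$R$ of least norm, is nested.
\item[(b)] For every marked graph $\Ga$, there is a weight for which all roses
$R\le\Ga$ have least norm.
\end{enumerate}
\end{thm}

Part (a) needs two lemmas, in which the weight is fixed. Call a cut $A$
\emph{thin} if $[A]$ is not in the span of the classes of the cuts of strictly
smaller capacity. Translates and complements of thin cuts are thin. If a thin
cut $A$ is the disjoint union of two cuts, then one of them has capacity at
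least $c(A)$.

\begin{lem}\label{thin}
The thin cuts form a nested family.
\end{lem}

\begin{proof}
Suppose that $A$ and $B$ are thin, with $c(A)\le c(B)$, and have no empty
corner. Arrange the corners in a square with rows $A,\bar A$ and columns
$B,\bar B$. If $P,Q$ are diagonally opposite and $P',Q'$ are the other two, then
\[
c(P)+c(Q)=c(A)+c(B)-2w(P',Q')<c(A)+c(B).
\]
Each column contains a corner of capacity at least $c(B)$. By the inequality
these two corners are not opposite, so they fill a row. The other row contains a
corner of capacity at least $c(A)$. It is opposite to one of the first two,
which contradicts the inequality.
\end{proof}

\begin{lem}\label{exist}
Let $U$ be a proper subspace of $H$. Among the cuts with class outside $U$,
there is one of least capacity.
\end{lem}

\begin{proof}
Such cuts exist, since any rose provides a basis. Let $m$ be the infimum of
their capacities, and choose $A_i$ with $[A_i]\notin U$ and $c(A_i)\to m$. After
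translating and passing to a subsequence, the sets $\del A_i$ all contain one
fixed edge and the $A_i$ converge pointwise to a set $A$. The numbers
$|\del A_i|$ are bounded, so $A$ is a cut. We have $c(A)>0$ because of the fixed
edge, and $c(A)\le m$ by Fatou's lemma. It remains to see that $[A]\notin U$.
Now
\[
c(A_i)-c(A_i+A)=\sum_{x\in A,\ y\in\bar A}\pm\, w(x,y),
\]
with a plus sign exactly when $A_i$ separates $x$ from $y$. Each sign is
eventually a plus, so dominated convergence gives $c(A_i+A)\to m-c(A)<m$. Thus
$[A_i]+[A]\in U$ for large $i$, and $[A]\notin U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{least}(a)]
We run the greedy algorithm. By Lemma~\ref{exist}, we can choose
$A_1,\dots,A_r$ in turn so that $A_i$ has least capacity among the cuts with
class outside the span $U_i$ of $[A_1],\dots,[A_{i-1}]$. Each $A_i$ is thin. By
Lemmas \ref{thin} and \ref{rose}, they are the petal cuts of a rose.

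Let $B_1,\dots,B_r$ be any basis, listed by increasing capacity. One of
$[B_1],\dots,[B_i]$ lies outside $U_i$, so $c(B_i)\ge c(A_i)$. A rose $R$ of
least norm therefore satisfies
\[
\|R\|_w\le\sum c(A_i)\le\sum c(B_i),
\]
that is, its petal cuts have least total capacity among all bases. If one of
them were not thin, it could be exchanged for a cut of smaller capacity to give
another basis. So all members of $\E(R)$ are thin, and Lemma~\ref{thin} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{least}(b)]
It suffices to find a weight with $c(A)\ge1$ for all cuts $A\ne\emptyset,X$ and
$c(A)=1$ for $A\in\E(\Ga)$. Then every rose has norm at least $r$, and those
below $\Ga$ have norm $r$.

Let $T^+$ be the universal cover of $\Ga$ with a new leaf, named $x$, joined to
the image of each $x\in X$. For distinct vertices $a,b$ of $T^+$, put
\begin{equation}\label{pauplin}
w(a,b)=\prod_v\frac1{\val(v)-1},
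\end{equation}
where $v$ runs over the vertices strictly between $a$ and $b$, and $\val$ is the
valence in $T^+$. The restriction of $w$ to $X$ is positive, symmetric and
invariant.

Walk along an oriented edge $e$ of $T^+$ with initial vertex $a$, and continue
uniformly at random without backtracking until a leaf is reached. The walk ends
at $x\in A_e$ with probability $w(a,x)$. Every oriented edge points towards some
leaf and there are finitely many orbits of edges. So at every stage, the chance
of ending within a fixed number of further steps is bounded away from zero.
Hence the walk ends almost surely:
\begin{equation}\label{one}
\sum_{x\in A_e}w(a,x)=1.
\end{equation}

Let $S\subset T^+$ be a single edge, or a ball of positive integer radius about
a vertex. For a leaf $a$ of $S$, let $a'$ be its neighbor in $S$ and let
$X_a=A_e$, where $e$ runs from $a'$ to $a$. The sets $X_a$ partition $X$. If
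$a\neq b$, $x\in X_a$ and $y\in X_b$, then $w(x,y)=w(a',x)\,w(a,b)\,w(b',y)$. So
\eqref{one} gives
\[
w(X_a,X_b)=w(a,b).
\]
When $S$ is a single edge $e$, this says that $c(A_e)=1$.

Now let $A\neq\emptyset,X$ be any cut. Choose an equivariant map $T^+\to\tG$
which is the identity on $X$ and sends edges to edge paths. Only finitely many
of these paths use an edge of $\del A$. Take a ball $S$ containing the
corresponding edges of $T^+$. Then each $X_a$ lies in $A$ or in $\bar A$, and we
color $a$ black or white accordingly. Thus $c(A)$ is the sum of the $w(a,b)$
with $a$ black and $b$ white. In particular it is finite, so $w$ is a weight.

At each vertex of $S$, choose a cyclic order of the incident edges, uniformly
and independently. This makes $S$ a planar tree and orders its leaves
cyclically. The leaf $b$ comes directly after $a$ exactly when the path from $a$
to $b$ leaves each intermediate vertex by the edge following the one on which it
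arrived. This has probability $w(a,b)$. So $c(A)$ is the expected number of
black leaves directly followed by a white one. Both colors occur, so this number
is always at least 1.
\end{proof}

\section{Contractibility of $L_{n,k}$}\label{contract}

Call a rose in $L_{n,k}$ an \emph{$(n,k)$-rose}. This means that the loops
$\phi(C_j)$ are distinct petals, each traversed once. An example is $G$ with its
maximal tree collapsed. Let $N$ be the simplicial complex whose simplices are
the finite nonempty sets $\s$ of $(n,k)$-roses for which
$\E_\s=\bigcup_{R\in\s}\E(R)$ is nested.

\begin{lem}\label{nerve}
Each simplex $\s$ of $N$ has a least upper bound $\Ga_\s$ in $L_{n,k}$, and
$L_{n,k}\simeq N$.
\end{lem}

\begin{proof}
The tree of the cut system $\E_\s$ collapses equivariantly onto the universal
cover of each $R\in\s$. So $F$ acts freely on it, and each $R\in\s$ is obtained
from the quotient $\Ga_\s$ by collapsing a maximal tree $\tau_R$. Every edge of
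$\Ga_\s$ lies outside some $\tau_R$, and is therefore nonseparating. By
Lemma~\ref{dict}, $\Ga_\s$ is a marked graph and is the least upper bound of
$\s$ among marked graphs.

We check Definition~\ref{nk}. Collapsing a tree takes reduced paths to reduced
paths. So for each $R\in\s$, the loop $\phi(C_j)$ in $\Ga_\s$ leaves $\tau_R$
just once, along an edge $e_j$, and $e_1,\dots,e_k$ are distinct. Letting $R$
vary, we see that the $k$ loops together use no edge twice. Now fix $R$. The
closed path $\phi(C_j)$ repeats no edge, so it is the unique embedded circle in
$\tau_R\cup e_j$. These circles are independent and lie in
$\tau_R\cup e_1\cup\dots\cup e_k$, so their union has Betti number $k$. Thus
$\Ga_\s\in L_{n,k}$.

For an $(n,k)$-rose $R$, let $st(R)$ be the subcomplex of $L_{n,k}$ spanned by
the $\Ga\ge R$. These stars cover $L_{n,k}$. Indeed, in any marked
$(n,k)$-graph, deleting one edge from each circle turns their union into a
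forest, and collapsing a maximal tree containing this forest gives an
$(n,k)$-rose. For a finite set $\s$ of $(n,k)$-roses, $\bigcap_{R\in\s}st(R)$ is
empty unless $\E_\s$ is nested, and in that case it is a cone with apex
$\Ga_\s$. The nerve theorem gives $L_{n,k}\simeq N$.
\end{proof}

For a weight $w$, let $\mu(w)$ be the set of $(n,k)$-roses whose norm is least
among $(n,k)$-roses. It is finite and nonempty by \eqref{proper}.

\begin{lem}\label{mu}
Every $\mu(w)$ is a simplex of $N$, and every simplex of $N$ is contained in
some $\mu(w)$.
\end{lem}

\begin{proof}
Let $M$ be the norm of the roses in $\mu(w)$. Define a weight $w'$ by adding $M$
to $w(x,y)$ whenever $x$ and $y$ are the ends of a lift of some $C_j$. By
\eqref{count}, every rose $R$ satisfies
\[
\|R\|_{w'}=\|R\|_w+M\ell(R),
\]
where $\ell(R)$ is the total length of the loops $\phi(C_j)$. These loops are
independent in homology, so $\ell(R)\ge k$, with equality exactly for the
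$(n,k)$-roses. Hence $\|R\|_{w'}\ge(k+1)M$ for all roses, with equality on
$\mu(w)$. By Theorem~\ref{least}(a) for $w'$, the set $\mu(w)$ is a simplex. The
second statement is Theorem~\ref{least}(b) applied to $\Ga_\s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ be a finite nonempty subcomplex of $N$. For each simplex $\s$ of $K$,
choose a weight $w_\s$ with $\s\subset\mu(w_\s)$. Let $\Delta$ be the simplex of
tuples $t=(t_\s)$ with $t_\s\ge0$ and $\sum t_\s=1$, and put
$w_t=\sum t_\s w_\s$. As $R$ runs over the $(n,k)$-roses, the sets
\[
\Delta_R=\{t\in\Delta\mid R\in\mu(w_t)\}
\]
cover $\Delta$. Fix an $(n,k)$-rose $R_0$. If $\Delta_R$ is nonempty, then
$\|R\|_{w_\s}\le\|R_0\|_{w_\s}$ for some $\s$. By \eqref{proper}, only finitely
many $\Delta_R$ are nonempty. Each of them is a convex polytope, defined in
$\Delta$ by the linear inequalities $\|R\|_{w_t}\le\|R'\|_{w_t}$ for those $R'$
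with $\Delta_{R'}\ne\emptyset$.

Triangulate $\Delta$ so that these polytopes are subcomplexes. By the nerve
theorem, their nerve $K'$ is contractible. The simplices of $K'$ are the
nonempty subsets of the sets $\mu(w_t)$. So $K\subset K'$ by the choice of the
$w_\s$, and $K'\subset N$ by Lemma~\ref{mu}. Thus every finite subcomplex of $N$
lies in a contractible subcomplex. By Whitehead's theorem $N$ is contractible,
and by Lemma~\ref{nerve} so is $L_{n,k}$.
\end{proof}

\end{document}
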